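# Cournot mean field games with nonlinear demand: uniqueness under strong competition, and why linear demand is exceptional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graber and Bensoussan proved that the Chan–Sircar mean field game with linear demand has a solution, and that it is unique when the competition parameter $\varepsilon$ is small. For linear demand the smallness condition was later removed. For nonlinear demand it has remained in the uniqueness theorems for the model with noise and absorption. For a general class of demand curves, we prove uniqueness for all sufficiently large $\varepsilon$. We also prove uniqueness for every $\varepsilon$ under an explicit curvature bound, a large discount rate or a short horizon. Some restriction is necessary: uniqueness holds for all $\varepsilon$ and all data if and only if demand is affine. Without noise and with a concave terminal payoff, uniqueness holds for every demand curve in the class and every $\varepsilon$.

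## 1. Introduction

### 1.1 The model

A producer with stock $x\in(0,L]$ who extracts at rate $q\ge0$ receives the price $P(q+S)$, where $S$ is $\varepsilon$ times aggregate production. We assume throughout that

$$P\in C([0,\eta])\cap C^2((0,\eta]),\qquad P(\eta)=0,\qquad P'<0\ \text{ and }\ P'(y)+yP''(y)\le0\ \text{ on }(0,\eta].\tag{P}$$

The last inequality is Novshek's condition [No]. It is equivalent to the prudence assumption of [GS] holding for every $\varepsilon$. The class includes all smooth concave curves with $P'<0$, and the power curves $1-y^\gamma$, $\gamma>0$. We extend $P$ beyond $\eta$ by its tangent line; these values are never reached in equilibrium. For $0\le s<\eta$ put
$$c_s=\inf_{(s,\eta]}|P'|,\qquad K_s=\sup_{(s,\eta]}|P''| .$$
We call $P$ *regular* if $c_0>0$ and $K_0<\infty$.

Let $f(q,S)=qP(q+S)$ and $H(S,a)=\max_{q\ge0}\{f(q,S)-aq\}$, with maximizer $\hat q(S,a)$. With $\nu=\sigma^2/2$, the system on $(0,T)\times(0,L)$ is

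$$\begin{cases}
u_t+\nu u_{xx}-ru+H(S(t),u_x)=0,& u(T)=u_T,\quad u(t,0)=u_x(t,L)=0,\\
m_t-\nu m_{xx}-(qm)_x=0,& m(0)=m_0,\quad m(t,0)=(\nu m_x+qm)(t,L)=0,\\
q=\hat q(S(t),u_x),\qquad S(t)=\varepsilon\int q(t,x)\,m(t,dx).
\end{cases}\tag{1}$$

For $P(y)=1-y$, and without the constraint $q\ge0$, this is exactly the system of Graber and Bensoussan [GB]; see [GM1, §2.1]. We impose the constraint, as do [GM2, GIN, GS, CLT].

The *data* are:

- constants $T,L,\sigma>0$ and $r\ge0$;
- a probability measure $m_0$ on $(0,L]$;
- a nondecreasing $u_T\in C^2([0,L])$ with $u_T(0)=u_T'(L)=0$.

A *solution* has $0\le S\in C([0,T])$ and $u\in W^{1,2}_p$ for all $p<\infty$. The Fokker–Planck equation is understood in the usual probabilistic sense: $m(t)$ is the law of the associated absorbed diffusion (§2.2).

### 1.2 Previous results

*Linear demand.* The model is due to Chan and Sircar [CS1, CS2]. Graber and Bensoussan [GB] proved existence for all $\varepsilon$ and uniqueness for small $\varepsilon$. Graber and Mouzouni proved uniqueness for all $\varepsilon$ [GM1] and treated measure data [GM2].

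*Monotone variants.* Camilli, Laurière and Tang [CLT] need no smallness when the profit is $qP(t,Q)$ minus a quadratic cost, with $Q$ the aggregate production. That coupling is Lasry–Lions monotone. General theories such as [Ko, JM] also rely on Lasry–Lions or displacement monotonicity. Both properties can fail for $qP(q+S)$ [GMa].

*Nonlinear demand.* Graber, Ignazio and Neufeld [GIN] proved existence, and uniqueness for small $\varepsilon$. Graber and Sircar [GS] solved the infinite-horizon problem and its master equation for small $\varepsilon$ and large $r$. Both papers work on the half-line.

*No noise.* Graewe, Horst and Sircar [GHS] treat linear demand with exhaustion. Graber and Matter [GMa] treat nonlinear demand with a concave terminal payoff, without discounting or exhaustion. Their power-demand example assumes $\varepsilon<2$. They suggest that the smallness condition in [GIN, GS] could be dispensed with.

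### 1.3 New results

Put $T_r=\int_0^Te^{-rt}dt\le\min\{T,1/r\}$.

**Theorem 1.** *Assume (P).*

**(a)** *System (1) has a solution for all data and all $\varepsilon>0$.*

**(b)** *Suppose that $P$ is regular, or that $\max u_T'<P(0)$. For each $\bar T$ there is $\varepsilon_1=\varepsilon_1(P,\sigma,L,m_0,u_T,\bar T)$ such that the solution is unique whenever $\varepsilon\ge\varepsilon_1$, $r\ge0$ and $T\le\bar T$.*

**(c)** *If $P$ is regular, the solution is unique whenever*
$$\frac{K_0\,\eta}{c_0}\Big(2+\frac{\eta}{\sigma}\sqrt{T_r/2}\Big)\min\Big\{\sqrt\varepsilon,\frac12\Big\}<1 .$$

**(d)** *If $P$ is regular, there is $\theta=\theta(P,\sigma,L,m_0,u_T,\bar T)>0$ such that the solution is unique for every $\varepsilon>0$ whenever $T\le\bar T$ and $\min\{T,1/r\}\le\theta$.*

Part (a) is close to known results; we prove it because we need the fixed-point map later. The main positive result is (b). Together with (c), it shows that for regular $P$ and fixed data, uniqueness can fail only for $\varepsilon$ in a compact subset of $(0,\infty)$.

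Part (c) contains both previously known regimes, namely small $\varepsilon$ and affine $P$. It also gives uniqueness for all $\varepsilon$ on an explicit $C^2$-neighbourhood of the affine curves. This neighbourhood does not depend on $L$, $m_0$ or $u_T$, and it can be taken independent of $T$ if $r>0$.

Short horizons and large discount rates are familiar sources of uniqueness [BF, CC]. The point of (d) is that one threshold works for all $\varepsilon$.

The next theorem shows that $\varepsilon_1$ must depend on the data.

**Theorem 2.** *Assume (P) and $P\in C^4((0,\eta])$. Suppose that either*

*(i) $P$ is not affine and $\varepsilon\ge\varepsilon_*(P)$, a threshold depending only on $P$; or*

*(ii) $P(y)=1-y-\delta y^2$ with any $\delta>0$, and $\varepsilon>0$ is arbitrary.*

*Then for every $N$ there are $T$, $L$, a smooth $u_T$ and a density $m_0\in C_c^\infty((0,L))$ such that (1), with $r=1$, has at least $N$ solutions for all sufficiently small $\sigma>0$.*

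These data satisfy all the assumptions of [GB]. Theorems 1(c) and 2 give the following.

**Corollary 3.** *Let $P\in C^4((0,\eta])$ satisfy (P). Then (1) has a unique solution for all $\varepsilon$ and all data if and only if $P$ is affine.*

The terminal payoff in Theorem 2 is not concave. Without noise, concavity restores uniqueness.

**Theorem 4.** *Assume (P), let $\sigma=0$, and let $u_T\in C^1([0,L])$ be concave and nondecreasing. The game with exhaustion, defined in §6, has exactly one equilibrium for every $\varepsilon$, $r$, $T$ and $m_0$.*

We work on the bounded domain of [GB], and do not treat the jumps of [GIN] or the infinite horizon of [GS]. For $\sigma>0$, concave $u_T$ and intermediate $\varepsilon$, uniqueness remains open outside the cases of Theorem 1.

## 2. Preliminaries and existence

We use three standard tools: parabolic $L^p$ estimates and embeddings [LSU, Ch. IV §9 and Lemma II.3.3], the maximum principle for strong solutions [Li, Ch. VII], and the Itô–Krylov formula for $W^{1,2}_p$ functions [Kr, §2.10].

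### 2.1 The static problem

Write $y=q+S$. By (P),
$$f_{qS}=P'(y)+qP''(y)\le\frac Sy P'(y)\le0,\qquad f_{qq}=P'(y)+f_{qS}\le P'(y)<0 .$$
Hence $\hat q$ is well defined, continuous and nonincreasing in each variable, and $H_a=-\hat q$. Moreover $\hat q>0$ exactly when $a<P(S)$, and there it is strictly decreasing in $a$.

For $a\ge0$ we have $\hat q\le(\eta-S)_+$ and
$$H(S,a)=\max_{0\le y\le\eta}(y-S)_+(P(y)-a)_+ .$$
So on $[0,\infty)^2$ the function $\hat q$ is bounded and uniformly continuous, and
$$0\le H(S,a)\le\eta\,(P(0)-a)_+,\qquad |H(S,a)-H(S',a')|\le P(0)|S-S'|+\eta|a-a'|.\tag{2}$$

Where $a\geq 0$ and $q=\hat q(S,a)>0$, the first-order condition gives
$$a=P(y)+qP'(y),\qquad \alpha:=-\hat q_a=\frac{-1}{2P'(y)+qP''(y)},\qquad \beta:=-\hat q_S=\frac{P'(y)+qP''(y)}{2P'(y)+qP''(y)} .\tag{3}$$
Here $0<\alpha\le1/|P'(y)|$ and $0\le\beta<1$, with $\beta>0$ if $S>0$. Strong concavity gives
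$$H(S,a)-f(b,S)+ab\ge\tfrac12c_s\,|b-\hat q(S,a)|^2\qquad(b\ge0,\ S\ge s).\tag{4}$$

Let $\mu$ be a subprobability measure and $w\ge0$ a measurable function. The continuous map $z\mapsto z-\varepsilon\int\hat q(z,w)\,d\mu$ has difference quotients at least $1$. It has a unique zero $\tilde S\in[0,\eta]$, the *clearing value* of $(w,\mu)$, and
$$|\tilde S-z|\le\Big|z-\varepsilon\int\hat q(z,w)\,d\mu\Big|\qquad\text{for all }z\ge0 .\tag{5}$$

### 2.2 The state process

A *control* is a Borel function $b(t,x)$ with values in $[0,\eta]$, extended by zero for $t>T$. Under $\mathbb P^b$ the state satisfies
$$dX_t=-b(t,X_t)1_{t<\tau}\,dt+\sigma\,dB_t-dZ_t,\qquad X_0\sim m_0 .$$
Here $B$ is a Brownian motion, $Z$ reflects $X$ downward at $L$, and $\tau$ is the first hitting time of $0$. We set $m^b(t,A)=\mathbb P^b(X_t\in A,\ t<\tau)$.

Girsanov's theorem constructs $\mathbb P^b$ from $\mathbb P^0$. By Cauchy–Schwarz, for events $E$ determined by time $\bar T$,
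$$\mathbb P^b(E)^2\le e^{\eta^2\bar T/\sigma^2}\,\mathbb P^0(E),\qquad \mathbb P^0(E)^2\le e^{\eta^2\bar T/\sigma^2}\,\mathbb P^b(E).\tag{6}$$

For two controls $b_1,b_2$ with laws $m_1,m_2$, define the Hellinger distance $\mathfrak h(t)$ by
$$\mathfrak h(t)^2=\int\big(\sqrt{dm_1(t)}-\sqrt{dm_2(t)}\big)^2 .$$
The squared Hellinger distance of two probability laws is at most their relative entropy, and it decreases under measurable maps. Applying this to the path laws gives
$$\mathfrak h(t)^2\le\frac1{2\sigma^2}\int_0^t\!\!\int|b_1-b_2|^2\,dm_i(s)\,ds\qquad(i=1,2).\tag{7}$$
By Cauchy–Schwarz,
$$\Big|\int\varphi\,d(m_1-m_2)(t)\Big|\le\mathfrak h(t)\Big(2\int\varphi^2\,d(m_1+m_2)(t)\Big)^{1/2}.\tag{8}$$

### 2.3 The Hamilton–Jacobi equation

Let $\mathcal S=C([0,T];[0,\eta])$.

**Lemma 5.** *For continuous $S\ge0$, the first line of (1) has a unique solution. Its derivative $w=u_x$ has the following properties.*

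1. *$0\le w\le\|u_T'\|_\infty+2\eta P(0)\sqrt T/\sigma$.*
2. *In the interior, $w\in W^{1,2}_{p,\mathrm{loc}}$ and $w_t+\nu w_{xx}-\hat q(S,w)w_x-rw=0$.*
3. *$w$ is Hölder continuous in $(t,x)$, uniformly in $S$. The $C^{1/2}$ norm of $w(t,\cdot)$ is bounded uniformly in $t$, $S$, $r\ge0$ and $T\le\bar T$.*
4. *For two functions $S_1,S_2$,*
$$\|(w_1-w_2)(t)\|_\infty\le\int_0^{T-t}\frac{e^{-rs}}{\sigma\sqrt s}\Big(\eta\|(w_1-w_2)(t+s)\|_\infty+P(0)\|S_1-S_2\|_\infty\Big)ds.\tag{9}$$

*Proof.* Let $u$ solve the equation with either $H(S,a)$ or $H(S,a_+)$ as Hamiltonian. Both are nonnegative, so $u\ge0$, and hence $w(t,0)\ge0$. Differentiating in $x$ gives $w_t+\nu w_{xx}-rw=bw_x\in L^p$ with $b$ bounded, so $w\in W^{1,2}_{p,\rm loc}$. Since $w(t,L)=0$ and $u_T'\ge0$, the maximum principle gives $w\ge0$. The two equations therefore have the same solutions, and we may use $H(S,a_+)$, which is bounded and Lipschitz by (2).

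Extend $u$, $u_T$ and $F=H(S,w_+)$ oddly across $0$ and evenly across $L$, with period $4L$. Let $\Gamma_s$ be the centred Gaussian density of variance $\sigma^2s$. The equation becomes
$$u(t)=e^{-r(T-t)}\Gamma_{T-t}*u_T+\int_0^{T-t}e^{-rs}\,\Gamma_s*F(t+s)\,ds .$$
We have $\|\Gamma_s'\|_1\le1/(\sigma\sqrt s)$. So the $x$-derivative of this formula defines a contraction for $w$ in the norm $\sup e^{-k(T-t)}|w(t,x)|$, for large $k$. This gives existence, uniqueness, the upper bound in item 1, and (9).

The $L^p$ estimates bound $u$ in $W^{1,2}_p$ uniformly in $S$, which gives the Hölder continuity of $w$. The last claim of item 3 follows from $[\Gamma_s'*F]_{C^{1/2}}\le C_\sigma s^{-3/4}\|F\|_\infty$. ∎

In particular, every solution of (1) has $S\in\mathcal S$ and $0\le q\le\eta-S$.

Define the payoff
$$\Pi=\int_0^{T\wedge\tau}e^{-rt}f(b(t,X_t),S(t))\,dt+e^{-rT}u_T(X_T)1_{T<\tau},\qquad J_S(b)=\mathbb E^b\Pi .$$
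After unfolding the reflection at $L$, the Itô–Krylov formula gives
$$\int u(0,\cdot)\,dm_0-J_S(b)=\int_0^Te^{-rt}\!\int\big[H(S,u_x)-f(b,S)+bu_x\big]\,dm^b(t)\,dt .\tag{10}$$
Thus $b=\hat q(S,u_x)$ is optimal.

### 2.4 Proof of Theorem 1(a)

Given $S\in\mathcal S$, take $w$ from Lemma 5 and put $b=\hat q(S,w)$. Let $\Phi(S)(t)$ be the clearing value of $(w(t,\cdot),m^b(t))$. Fixed points of $\Phi$ correspond exactly to solutions of (1).

For $t<t'$, apply (5) with $z=\Phi(S)(t')$:
$$|\Phi(S)(t)-\Phi(S)(t')|\le\varepsilon\,\mathbb E^b\Big[\big|\hat q(z,w(t,X_t))-\hat q(z,w(t',X_{t'}))\big|1_{t'<\tau}\Big]+\varepsilon\eta\,\mathbb P^b(t<\tau\le t').$$
Both terms tend to $0$ with $t'-t$, uniformly in $S$ and $t$. For the first, use Lemma 5(3) and the boundedness of the drift. For the second, use (6) and the fact that $\tau$ has no atoms under $\mathbb P^0$. So $\Phi(\mathcal S)$ is a relatively compact subset of $\mathcal S$.

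If $S_n\to S$ uniformly, then $w_n\to w$ uniformly by (9) and the weighted norm above. The controls then converge uniformly, and $\Phi(S_n)\to\Phi(S)$ by (5), (7) and (8). Schauder's theorem gives a fixed point. ∎

The same argument gives a fixed point in every nonempty closed convex $\Phi$-invariant subset of $\mathcal S$.

## 3. A uniqueness criterion

We start from the Lasry–Lions argument [LL], as used in [GM1]. The new step is to bound the failure of monotonicity by the second moment of production.

**Proposition 6.** *Let $(u_i,m_i,S_i)$, $i=1,2$, solve (1), with controls $q_i$. Suppose $S_i\ge s$, where $c=c_s>0$ and $K=K_s<\infty$. Put*
$$M=\max_{i}\,\sup_t\ \varepsilon\int q_i^2\,dm_i(t),\qquad \Lambda=\frac Kc\Big(2+\frac\eta\sigma\sqrt{T_r/2}\Big).$$
*If $\Lambda\sqrt M<1$, the two solutions coincide.*

*Proof.* Write
$$\Delta=S_1-S_2,\qquad d(t)^2=\int|q_1-q_2|^2\,d(m_1+m_2)(t),$$
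and let $\|\cdot\|$ be the norm of $L^2((0,T),e^{-rt}dt)$. By (10) and (4),
$$\tfrac c2\|d\|^2\le J_{S_1}(q_1)-J_{S_1}(q_2)+J_{S_2}(q_2)-J_{S_2}(q_1)=\int_0^Te^{-rt}\Big[\int g_t(q_1)\,dm_1-\int g_t(q_2)\,dm_2\Big]dt,$$
where $g_t(q)=f(q,S_1(t))-f(q,S_2(t))$. Split
$$g_t(q)=q\,[P(S_1)-P(S_2)]+R_t(q),\qquad R_t(q)=q\int_{S_2}^{S_1}[P'(q+z)-P'(z)]\,dz .$$
Since $\int q_i\,dm_i=S_i/\varepsilon$, the linear part contributes $[P(S_1)-P(S_2)]\Delta/\varepsilon\le-c\Delta^2/\varepsilon$. Hence
$$\frac c\varepsilon\|\Delta\|^2+\frac c2\|d\|^2\le\int_0^Te^{-rt}\,\mathcal R(t)\,dt,\qquad \mathcal R(t)=\int R_t(q_1)\,dm_1-\int R_t(q_2)\,dm_2 .\tag{11}$$

We have $|R_t(q)|\le K|\Delta|q^2$ and $|R_t'(q)|\le2K|\Delta|q$. With $\underline q=\min\{q_1,q_2\}$,
$$\mathcal R=\int[R_t(q_1)-R_t(\underline q)]\,dm_1-\int[R_t(q_2)-R_t(\underline q)]\,dm_2+\int R_t(\underline q)\,d(m_1-m_2).$$
The first two terms together are at most
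$$2K|\Delta|\sum_i\int q_i|q_1-q_2|\,dm_i\le2K|\Delta|\sqrt{2M/\varepsilon}\;d(t).$$
For the third term, note that $|R_t(\underline q)|\le K\eta|\Delta|q_i$ for *both* values of $i$. By (8), that term is at most $2K\eta|\Delta|\sqrt{M/\varepsilon}\;\mathfrak h(t)$.

Averaging (7) over $i$ gives $\mathfrak h(t)^2\le(4\sigma^2)^{-1}\int_0^td^2$. By Fubini, $\|\mathfrak h\|\le\sqrt{T_r}\,\|d\|/(2\sigma)$. With $A_1=\|\Delta\|/\sqrt\varepsilon$ and $A_2=\|d\|/\sqrt2$, inequality (11) becomes
$$A_1^2+A_2^2\le2\Lambda\sqrt M\,A_1A_2 .$$
So $\Delta=0$. Lemma 5 gives $u_1=u_2$, and then $q_1=q_2$ and $m_1=m_2$. ∎

**Proof of Theorem 1(c).** Since $0\le q\le\eta-S$,
$$\varepsilon\int q^2\,dm\le\min\{\varepsilon\eta^2,\ (\eta-S)S\}\le\eta^2\min\{\varepsilon,\tfrac14\}.$$
Apply Proposition 6 with $s=0$. ∎

## 4. Strong competition

We show that $M\to0$ as $\varepsilon\to\infty$. The bound $\int q\,dm\le\eta/\varepsilon$ is not enough, because it allows a mass of order $1/\varepsilon$ to produce at a rate of order one. The next lemma excludes this, with no positivity assumption on $m_0$.

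**Lemma 7.** *Fix $\eta,\sigma,L,m_0,\bar T$. For all $\rho,\gamma>0$ there is $\mu>0$ with the following property. For every control, every $t\le\bar T$ and every Borel set $A\subset[0,L]$ with closed $\rho$-neighbourhood $A^\rho$,*
$$m(t,A^\rho)\le\mu\quad\Longrightarrow\quad m(t,A)\le\gamma\,m(t,A^\rho).$$

*Proof.* Divide $[0,L]$ into $n$ closed intervals of length $l=L/n\le\rho/3$. For one such interval $I$, let $I'$ and $I''$ be its closed $l$- and $2l$-neighbourhoods in $[0,L]$. If $I$ meets $A$, then $I''\subset A^\rho$. It therefore suffices to find, for each $I$, a number $\mu>0$ such that
$$m(t,I'')\le\mu\quad\Longrightarrow\quad m(t,I)\le(\gamma/n)\,m(t,I'').\tag{12}$$

Choose $p\in(0,1)$ with $p/(1-p)\le\gamma/n$. Since the drift is bounded, there is $t_0\in(0,\bar T)$ such that, for every control and every bounded stopping time $\vartheta$,
$$\mathbb P^b\Big(\sup_{s\le t_0}|X_{\vartheta+s}-X_\vartheta|\ge l\ \Big|\ \mathcal F_\vartheta\Big)\le p .$$

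*Case 1: $t\ge t_0$.* The function $t\mapsto\mathbb P^0(X_t\in I,\ t<\tau)$ is positive and continuous on $[t_0,\bar T]$. By (6), $m(t,I'')$ has a uniform positive lower bound. So (12) is vacuous for small $\mu$.

*Case 2: $m_0(I')>0$.* The event
$$\Big\{X_0\in I',\ \sup_{s\le\bar T}|X_s-X_0|<\min(l,X_0)\Big\}$$
has positive $\mathbb P^0$-probability. On it, $X_t\in I''$ and $t<\tau$. By (6), statement (12) is again vacuous for small $\mu$.

*Case 3: $m_0(I')=0$ and $t<t_0$.* Let $\vartheta$ be the hitting time of $I'$, and let $E=\{\vartheta\le t,\ \vartheta<\tau\}$. This event contains $\{X_t\in I,\ t<\tau\}$.

On $E$, the point $X_\vartheta$ is almost surely an endpoint of $I'$ at distance $l$ from $I$, and $X_\vartheta\ge l$. If the path then moves by less than $l$ during $[\vartheta,\vartheta+t_0]$, it is unabsorbed at time $t$ and lies in $I''\setminus I$. Hence
$$m(t,I)\le p\,\mathbb P^b(E),\qquad m(t,I'')\ge(1-p)\,\mathbb P^b(E),$$
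which gives (12). ∎

**Proof of Theorem 1(b).** All constants in this proof are independent of $r\ge0$, of $T\le\bar T$, of $\varepsilon$ and of the solution.

*Step 1: the second moment.* Fix $\delta>0$. By Lemma 5(3) and the uniform continuity of $\hat q$, there is $\rho>0$ such that $|q(t,x)-q(t,x')|\le\delta$ whenever $|x-x'|\le\rho$.

Let $A=\{x:q(t,x)\ge2\delta\}$. Then $q\ge\delta$ on $A^\rho$, so $m(t,A^\rho)\le\eta/(\varepsilon\delta)$. Apply Lemma 7 with $\gamma=\delta^2$. For $\varepsilon\ge\eta/(\delta\mu)$ we get $m(t,A)\le\delta\eta/\varepsilon$, and therefore
$$\varepsilon\int q^2\,dm(t)\le2\delta S(t)+\varepsilon\eta^2m(t,A)\le(2\eta+\eta^3)\,\delta .$$
So $M\to0$ uniformly as $\varepsilon\to\infty$. If $P$ is regular, Proposition 6 with $s=0$ finishes the proof.

*Step 2: a lower bound on $S$ when $\max u_T'<P(0)$.* Put $\delta_0=(P(0)-\max u_T')e^{-\eta L/\nu}$. Define $\chi$ by
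$$\chi(0)=0,\qquad \chi'(x)=P(0)-\delta_0e^{\eta x/\nu}.$$
Then $\max u_T'\le\chi'\le P(0)-\delta_0$ on $[0,L]$. By (2), $\nu\chi''+H(S,\chi')\le0$. So $\chi$ is a supersolution, and $u\le\chi$.

It follows that $u_x(t,0)\le P(0)-\delta_0$. The maximum principle for $u_x$ then gives $u_x\le P(0)-\delta_0$ everywhere.

By (6), the mass of $m(t)$ is at least some $\mu_0>0$. Choose $s_1\in(0,\eta)$ with $P(s_1)>P(0)-\delta_0$. If $\varepsilon\ge1$ and $S(t)\le s_1$, then
$$S(t)\ge\mu_0\,\hat q(s_1,P(0)-\delta_0)>0 .$$
Thus $S\ge s$ for a fixed $s>0$. Apply Proposition 6 with this $s$, and use Step 1. ∎

**Proof of Theorem 1(d).** By (b), we may assume $\varepsilon\le\varepsilon_1$. For two solutions put $\Delta=S_1-S_2$ and $W=\|u_{1,x}-u_{2,x}\|_\infty$. By (3), (5), (7) and (8),
$$|\Delta(t)|\le\varepsilon_1\big(W/c_0+2\eta\,\mathfrak h(t)\big),\qquad \mathfrak h(t)^2\le\frac1{2\sigma^2}\int_0^t\big(|\Delta|+W/c_0\big)^2ds .$$
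Gronwall's lemma gives $\|\Delta\|_\infty\le CW$, with $C$ independent of $r$ and of $T\le\bar T$.

If $\min\{T,1/r\}\le\theta$, then $\int_0^Te^{-rs}s^{-1/2}ds\le2\sqrt\theta$. So (9) gives
$$W\le\frac{2\sqrt\theta}{\sigma}\,(\eta+CP(0))\,W .$$
For small $\theta$ this forces $W=0$, and then $\Delta=0$. ∎

## 5. Multiple equilibria: proof of Theorem 2

Take $r=1$ and $N\ge2$. We first build a deterministic game with $N$ strict equilibria, in which two groups of producers each choose among $N$ affine terminal payoffs. We then show that these equilibria survive small noise.

For $\lambda=(\lambda_1,\lambda_2)\in(0,\infty)^2$, let $S^\lambda(t)$ be the solution of
$$S=\frac\varepsilon2\big[\hat q(S,\lambda_1e^t)+\hat q(S,\lambda_2e^t)\big].\tag{13}$$
Let $q_i(t),\alpha_i(t),\beta_i(t)$ be the values of $\hat q,\alpha,\beta$ at $(S^\lambda(t),\lambda_ie^t)$. Where both $q_i$ are positive, all these quantities are $C^1$ in $(t,\lambda)$ by the implicit function theorem.

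### Step 1. The effect of nonlinearity

**Lemma 8.** *Under (i) or (ii) there are $\lambda$ and $T>0$ such that, on $[0,T]$, both $q_i$ are positive and the ratios $\alpha_2/\alpha_1$ and $\beta_2/\beta_1$ are strictly monotone in opposite directions.*

*Proof.* Use (3) to regard $a,\alpha,\beta$ as functions of $(S,q)$. Given $S_0\in(0,\eta)$, put
$$q_1^0=\frac{2S_0}{3\varepsilon},\qquad q_2^0=2q_1^0,\qquad \lambda_i=a(S_0,q_i^0).$$
Below, $q_i^0$ will be small enough that $\lambda_i>0$. Then $S^\lambda(0)=S_0$ and $q_i(0)=q_i^0$. Differentiating (13) at $t=0$ gives
$$\dot S=-\kappa,\qquad \dot q_i=\kappa\beta_i-\alpha_i\lambda_i,\qquad \kappa=\frac{\frac\varepsilon2(\alpha_1\lambda_1+\alpha_2\lambda_2)}{1+\frac\varepsilon2(\beta_1+\beta_2)} .$$
So the derivative of $F(S^\lambda(t),q_i(t))$ at $t=0$ is $D_\kappa F(S_0,q_i^0)$, where
$$D_\kappa=-\kappa\,\partial_S+(\kappa\beta-\alpha a)\,\partial_q .$$
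It suffices to show that $\partial_qD_\kappa\log\alpha$ and $\partial_qD_\kappa\log\beta$ have strict and opposite signs on $\{S_0\}\times[q_1^0,q_2^0]$. The lemma then holds for small $T$. Since $P\in C^4$, both expressions are continuous in $(S,q,\kappa)$, so we compute them at $q=0$.

Let $h=P''/P'$ and $\psi=-P/P'$. Then
$$\psi'=-1-\psi h,\qquad \psi''=h-\psi h'+\psi h^2 .$$
With $j=q\,h(S+q)$, formula (3) reads
$$\alpha=\frac{1}{|P'(S+q)|(2+j)},\qquad\beta=\frac{1+j}{2+j},\qquad\alpha a=\frac{\psi(S+q)-q}{2+j}.$$
Expand in $q$, with all coefficients evaluated at $S$:
$$\begin{aligned}
\log\alpha&=-\log|2P'|-\tfrac32hq-\big(h'-\tfrac18h^2\big)q^2+o(q^2),\\
\log\beta&=-\log2+\tfrac12hq+\big(\tfrac12h'-\tfrac38h^2\big)q^2+o(q^2),\\
\kappa\beta-\alpha a&=\tfrac12(\kappa-\psi)+\big(1+\tfrac14h(\kappa+3\psi)\big)q+o(q).
\end{aligned}$$
For a $C^2$ function $F=F_0(S)+F_1(S)q+F_2(S)q^2+o(q^2)$ we therefore have
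$$\partial_qD_\kappa F\big|_{q=0}=-\kappa F_1'+\big(1+\tfrac14h(\kappa+3\psi)\big)F_1+(\kappa-\psi)F_2 .$$
This gives
$$\begin{aligned}
\partial_qD_\kappa\log\alpha\big|_{q=0}&=-\tfrac32h+\big(\psi+\tfrac12\kappa\big)h'-\tfrac14(5\psi+\kappa)h^2,\\
\partial_qD_\kappa\log\beta\big|_{q=0}&=\tfrac12h-\tfrac12\psi h'+\tfrac14(3\psi-\kappa)h^2 .
\end{aligned}\tag{14}$$

*Case (i).* At $\kappa=\psi$, the two expressions in (14) equal $-\frac32\psi''$ and $\frac12\psi''$.

Suppose $\psi''\equiv0$. Since $\psi(\eta)=0$ and $\psi'(\eta)=-1$, we get $\psi(y)=\eta-y$. Then $h\equiv0$ and $P$ is affine, which is excluded. So we may fix $S_0\in(0,\eta)$ with $\psi''(S_0)\ne0$.

As $\varepsilon\to\infty$, we have $q_i^0\to0$ and $\kappa\to\psi(S_0)$. The signs are therefore opposite for all large $\varepsilon$.

*Case (ii).* Fix $\varepsilon$ and let $S_0\to0$. Then $q_i^0\to0$ and
$$\kappa\to\frac{\varepsilon\,\psi(0)}{2+\varepsilon}\in(0,\psi(0)).$$
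Here $h(0)=2\delta>0$ and $h'=-h^2<0$. In the limit, the first expression in (14) is negative and the second is positive. ∎

### Step 2. Strict equilibria of a finite game

Fix $\lambda$ and $T$ from Lemma 8, and define
$$\omega=\frac{\frac\varepsilon2e^t}{1+\frac\varepsilon2(\beta_1+\beta_2)},\qquad G_{ij}=\int_0^T\beta_i\alpha_j\,\omega\,dt>0 .$$
By Lemma 8,
$$\det G=\frac12\iint\big[\beta_1(t)\beta_2(t')-\beta_1(t')\beta_2(t)\big]\big[\alpha_1(t)\alpha_2(t')-\alpha_1(t')\alpha_2(t)\big]\,\omega(t)\omega(t')\,dt\,dt'<0 .$$
So we can choose $v$ with $G_{11}/G_{12}<v<G_{21}/G_{22}$. The vector $\xi=(1,-v)$ satisfies $\xi_i(G\xi)_i<0$ for both $i$. This is sign reversal in the sense of Gale and Nikaido [GN].

Define
$$V(\lambda_i;S)=\int_0^Te^{-t}H(S(t),\lambda_ie^t)\,dt,\qquad U_i(z,s)=V(\lambda_i+z\xi_i;\,S^{\lambda+s\xi}).$$
Then
$$\partial_zU_i=-\xi_i\int_0^T\hat q\big(S^{\lambda+s\xi},(\lambda_i+z\xi_i)e^t\big)\,dt,\qquad \partial_sS^{\lambda+s\xi}\big|_{s=0}=-\omega\,(\alpha_1\xi_1+\alpha_2\xi_2).$$
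Hence $\partial_s\partial_zU_i(0,0)=-\xi_i(G\xi)_i>0$. These mixed derivatives stay positive on a square $[-\bar s,\bar s]^2$, which we take small enough that $\lambda_i+z\xi_i>0$ on it.

We now use the standard single-crossing construction of fees from mechanism design. Put
$$F_i(z)=\int_0^z(\partial_zU_i)(z',z')\,dz' .$$
The $z$-derivative of $U_i(z,s)-F_i(z)$ is $(\partial_zU_i)(z,s)-(\partial_zU_i)(z,z)$, which has the sign of $s-z$. So $z=s$ is the unique maximizer on $[-\bar s,\bar s]$.

Choose distinct $s_1,\dots,s_N\in[-\bar s,\bar s]$. Set $x_1=\eta T+3$, $x_2=2\eta T+8$, $L=2\eta T+11$, and
$$\lambda_i^k=\lambda_i+s_k\xi_i,\qquad S^k=S^{\lambda+s_k\xi},$$
$$\ell_i^k(x)=\lambda_i^k(x-x_i)-F_i(s_k)+C_i,\qquad W_i^k(x;S)=V(\lambda_i^k;S)+\ell_i^k(x).$$
The constants $C_i$ are chosen in Step 3 and do not affect the next inequality. By strict maximality and (2), there are $\gamma>0$ and $\rho\in(0,1)$ such that
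$$W_i^k(x;S)\ge W_i^{k'}(x;S)+3\gamma\qquad\text{for }k'\ne k,\quad |x-x_i|\le\rho,\quad S\in\mathcal B_k,\tag{15}$$
where $\mathcal B_k=\{S\in\mathcal S:\|S-S^k\|_\infty\le\rho\}$. By (15), the sets $\mathcal B_k$ are pairwise disjoint.

### Step 3. The data

Let $m_0$ be a smooth density with mass $\frac12$ in each interval $[x_i-\rho,x_i+\rho]$. Put
$$E_i^k=\Big\{x:\ \ell_i^k(x)\ge\max_{k'\ne k}\ell_i^{k'}(x)+\gamma\Big\}.$$
Mollify the increasing convex function $\max_k\ell_i^k$ with a nonnegative even kernel of small support. The result $\varphi_i$ is smooth, has positive derivative, and satisfies
$$\max_k\ell_i^k\le\varphi_i\le\max_k\ell_i^k+\gamma,\qquad \varphi_i=\ell_i^k\ \text{ and }\ \varphi_i'=\lambda_i^k\ \text{ on }E_i^k .$$

The intervals $I_i=[x_i-\eta T-2,\ x_i+2]$ are disjoint and lie in $(0,L)$. Choose $C_1,C_2$ so that $\min_{I_1}\varphi_1>0$ and $\min_{I_2}\varphi_2>\max_{I_1}\varphi_1$. Then there is a smooth nondecreasing $u_T$ that vanishes near $0$, is constant near $L$, and equals $e^T\varphi_i$ on $I_i$. None of these data depends on $\sigma$.

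### Step 4. Small noise

We show that $\Phi(\mathcal B_k)\subset\mathcal B_k$ for small $\sigma$. Fix $S\in\mathcal B_k$, let $u$ be given by Lemma 5, and start the state at a point $x$ with $|x-x_i|\le\rho$. Below, $C$ is independent of $S$, $x$ and $\sigma\le1$.

Let $\Omega_0=\{\sigma\sup_{t\le T}|B_t|<1\}$. By Doob's inequality, $\mathbb P(\Omega_0^c)\le\sigma^2T$. On $\Omega_0$, under any control, the path stays in the interior of $I_i$, and $X_T=x-\int_0^Tb\,dt+\sigma B_T$. So on $\Omega_0$, for every $k'$,
$$\int_0^Te^{-t}f(b,S)\,dt+\ell_i^{k'}(X_T)\le W_i^{k'}(x;S)+\lambda_i^{k'}\sigma B_T ,\tag{16}$$
with equality for $b=\hat q(S(t),\lambda_i^{k'}e^t)$. Use that control with $k'=k$. Since $|\Pi|\le C$ and $\varphi_i\ge\ell_i^k$, formula (10) gives
$$u(0,x)\ge W_i^k(x;S)-C\sigma .\tag{17}$$

Now use the optimal control. On $\Omega_0$ there are two possibilities.

- If $X_T\in E_i^k$, then $\varphi_i(X_T)=\ell_i^k(X_T)$. By (16), $\Pi\le W_i^k+C\sigma|B_T|$.
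- If $X_T\notin E_i^k$, then $\varphi_i(X_T)\le\max_{k'\ne k}\ell_i^{k'}(X_T)+2\gamma$. By (15) and (16), $\Pi\le W_i^k-\gamma+C\sigma|B_T|$.

Since $\mathbb E\Pi=u(0,x)$, comparison with (17) gives
$$\mathbb P\big(\Omega_0\cap\{X_T\notin E_i^k\}\big)\le C\sigma .\tag{18}$$

Let $\zeta$ be the exit time from $I_i$, and put $Y_t=e^{-(t\wedge\zeta)}u_x(t\wedge\zeta,X_{t\wedge\zeta})$. By Lemma 5 and the Itô–Krylov formula, $Y$ is a martingale with $|Y|\le C/\sigma$. On $\Omega_0$ we have $Y_T=\varphi_i'(X_T)$, which is bounded by $C$ and equals $\lambda_i^k$ if $X_T\in E_i^k$. By Jensen's inequality and (18), for all $t\le T$,
$$\mathbb E|Y_t-\lambda_i^k|\le\mathbb E|Y_T-\lambda_i^k|\le C\sigma+\frac C\sigma\,\sigma^2T\le C\sigma .$$

Thus, as $\sigma\to0$, the producer survives with probability tending to one, and $u_x(t,X_t)\to\lambda_i^ke^t$ in probability, uniformly in $t$, $x$ and $S$. Integrate over $m_0$ and use the uniform continuity of $\hat q$:
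$$\varepsilon\int\hat q(S^k(t),u_x)\,dm(t)\ \longrightarrow\ \frac\varepsilon2\sum_{i}\hat q(S^k(t),\lambda_i^ke^t)=S^k(t),$$
uniformly in $t$ and in $S\in\mathcal B_k$. By (5), $\Phi(\mathcal B_k)\subset\mathcal B_k$ for small $\sigma$. By §2.4, each of the $N$ disjoint sets $\mathcal B_k$ contains a fixed point of $\Phi$. ∎

## 6. The deterministic concave case: proof of Theorem 4

Given a bounded measurable $S\ge0$, a producer with stock $x>0$ maximizes
$$\int_0^Te^{-rt}f(q(t),S(t))\,dt+e^{-rT}u_T\Big(x-\int_0^Tq\,dt\Big)\qquad\text{over }q\ge0,\quad\int_0^Tq\,dt\le x .$$
An *equilibrium* is a function $S$ whose optimal plans $q^x$ satisfy $S(t)=\varepsilon\int q^x(t)\,m_0(dx)$ for almost every $t$.

**Best responses.** Let
$$O(\lambda)=\int_0^T\hat q(S(t),\lambda e^{rt})\,dt\qquad(\lambda\ge0).$$
This function is continuous, nonincreasing, strictly decreasing where positive, and zero for $\lambda\ge P(0)$. By concavity of $u_T$, the set
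$$\mathcal C_x=\{(z,e^{-rT}u_T'(x-z)):0\le z\le x\}\ \cup\ \big(\{x\}\times[e^{-rT}u_T'(0),\infty)\big)$$
is a connected nondecreasing curve in the $(z,\lambda)$-plane. Along it, $z-O(\lambda)$ is nonpositive at $z=0$ and eventually positive. So there is $\lambda$ with $(O(\lambda),\lambda)\in\mathcal C_x$.

This $\lambda$ is unique. If $\lambda<\lambda'$ both qualified, monotonicity of $\mathcal C_x$ would give $O(\lambda)\le O(\lambda')$, so both values would be zero. But then $\lambda=\lambda'=e^{-rT}u_T'(x)$.

Denote it by $\lambda(x;S)$. It is bounded by $\max\{P(0),u_T'(0)\}$. Its defining condition is closed, so it is continuous in $(x,S)$, with the uniform norm on $S$.

The plan $q^x(t)=\hat q(S(t),\lambda e^{rt})$ uniquely maximizes $e^{-rt}f(q,S(t))-\lambda q$ at each time. Its total $O(\lambda)$ maximizes $\lambda z+e^{-rT}u_T(x-z)$ over $[0,x]$. Adding these two statements shows that $q^x$ is the unique optimal plan.

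**Existence.** Map $S\in\mathcal S$ to the function whose value at $t$ is the clearing value of $(\lambda(\cdot\,;S)e^{rt},m_0)$. By (5), dominated convergence and the uniform continuity of $\hat q$, this map is continuous and has equicontinuous range. Schauder's theorem gives an equilibrium.

**Uniqueness.** The argument is a form of the gross-substitutes principle [ABH]. Let $S_1,S_2$ be equilibria and let $E=\{t:S_1(t)>S_2(t)\}$. Fix $x$, with multipliers $\lambda_1,\lambda_2$ and plans $q_1^x,q_2^x$. We claim that
$$\int_E(q_1^x-q_2^x)\,dt\le0 .$$

If $\lambda_1\ge\lambda_2$, then $q_1^x\le q_2^x$ on $E$, because $\hat q$ is nonincreasing in both variables.

If $\lambda_1<\lambda_2$, then $q_1^x\ge q_2^x$ outside $E$. Monotonicity of $\mathcal C_x$ gives $\int_0^Tq_1^x\,dt\le\int_0^Tq_2^x\,dt$, and the claim follows by subtraction.

Integrating the claim against $\varepsilon m_0$ gives $\int_E(S_1-S_2)\,dt\le0$. Hence $E$ is a null set. By symmetry, $S_1=S_2$ almost everywhere. ∎
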